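\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\di}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The (B)-property and the strong dimensional Brunn--Minkowski
inequality: without symmetry, and without log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armeniakos and Ulivelli derived the (B)-property of an even log-concave
measure from a strong form of the dimensional Brunn--Minkowski inequality.
Building on the recent proofs of the logarithmic Brunn--Minkowski inequality,
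we establish both properties in two larger settings. First, we remove all
symmetry. For a finite log-concave measure, the largest measure of a translate
of a convex body is $1/n$-concave and has the (B)-property, and the strong
inequality holds at every maximizing translate. Second, we keep symmetry and
remove log-concavity. Both properties hold for even densities $W^{-\beta}$ with
$W$ convex and $\beta\geq n+1$. For a nonincreasing function of an arbitrary
norm, they hold if and only if the unit ball of that norm has the
(B)-property. Finally, we exhibit a Gaussian measure which is not hereditarily
convex.
\end{abstract}

\section{Introduction}

By a log-concave measure on $\R^n$ we mean a nonzero measure
$\di\mu=e^{-u}\di x$, where $u:\R^n\to\R\cup\{\infty\}$ is convex and lower
semicontinuous. Let $\K^n$ be the family of convex bodies, that is, compact
convex sets with non-empty interior. Two conjectures predicted additional
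concavity when $\mu$ is even and $K,L\in\K^n$ are origin-symmetric. One is the
dimensional Brunn--Minkowski inequality
\begin{equation}\label{eq:dim}\tag{dim-BM}
\mu((1-t)K+tL)^{\frac1n}\geq(1-t)\mu(K)^{\frac1n}+t\mu(L)^{\frac1n},
\qquad t\in[0,1].
\end{equation}
The other is the (B)-property:
\begin{equation}\label{eq:B}\tag{B}
t\mapsto\mu(e^tK)\quad\text{is log-concave on }\R .
\end{equation}
For the Gaussian measure they were proved by Eskenazis and Moschidis \cite{EM}
and by Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, respectively.
Cordero-Erausquin and Rotem \cite{CR} obtained both for the densities
$e^{-v(|x|)}$ with $t\mapsto v(e^t)$ increasing and convex.

Armeniakos and Ulivelli \cite{AU} connected the two statements through the
concavity power of Livshyts \cite{Liv}. Suppose that $\mu$ has a positive $C^2$
density and that $K$ is of class $C^2_+$, with support function $h_K$ and Gauss
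map $\nu_K$. For $\varphi\in C^2(\sph^{n-1})$ and small $|t|$, let
$K(\varphi,t)$ be the body with support function $h_K+t\varphi$. The concavity
power $p(\mu,K)$ is the supremum of those $p\geq0$ for which
$t\mapsto\mu(K(\varphi,t))^p$ has nonpositive second derivative at $0$, for
every $\varphi$. The \emph{strong dimensional Brunn--Minkowski inequality} is
\begin{equation}\label{eq:strong}
p(\mu,K)\geq\frac{\mu(K)}{\int_{\partial K}h_K(\nu_K)\di\mu},
\end{equation}
where on $\partial K$ the symbol $\di\mu$ stands for surface measure multiplied
by the density. The main theorem of \cite{AU} says that, for even $u\in C^2$
with $\nabla^2u>0$, the validity of \eqref{eq:strong} for all origin-symmetric
$K$ of class $C^2_+$ implies \eqref{eq:B}.

The picture has changed since then. For $K,L\in\K^n$ containing the origin in
their interiors and $t\in\R$, put
\[
[K,L]_t=\{x\in\R^n:\langle x,\theta\rangle\leq h_K(\theta)^{1-t}h_L(\theta)^t
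\text{ for all }\theta\in\sph^{n-1}\}.
\]
B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured that Lebesgue
measure satisfies
\begin{equation}\label{eq:log}\tag{log-BM}
\mu([K,L]_t)\geq\mu(K)^{1-t}\mu(L)^t,\qquad t\in[0,1],
\end{equation}
for origin-symmetric $K,L$. A proof appeared in a preprint of OpenAI
\cite{OAI}, and Liu, Sun and Xiong \cite{LSX} extended it to bodies with
centroid at the origin. By results of Saroglou \cite{Sar} and of Livshyts,
Marsiglietti, Nayar and Zvavitch \cite{LMNZ}, this settles \eqref{eq:B} and
\eqref{eq:dim} for even log-concave measures. In this note we take the volume
inequality of \cite{OAI,LSX} as our input, and ask how much of the two
remaining hypotheses, symmetry and log-concavity, is needed.

\medskip

Symmetry cannot simply be deleted. Nayar and Tkocz \cite{NT} showed that
\eqref{eq:dim} then fails for the Gaussian measure, and \eqref{eq:B} fails for
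$K=[-1,1]$ and the uniform measure on $[-1,10]$. However, symmetry guarantees
that $K$ has the largest measure among its translates, and this turns out to be
its only role. Consider the L\'evy concentration function
\[
\mu^*(K)=\sup_{v\in\R^n}\mu(K+v).
\]
It is finite when the density is bounded, which holds for every finite and
every even log-concave measure. Our first result is the following.

\begin{theorem}\label{thm:1}
Let $\di\mu=e^{-u}\di x$ be a log-concave measure with bounded density. For all
$K,L\in\K^n$, $a,b\in\R$ and $t\in[0,1]$,
\begin{equation}\label{eq:joint}
\mu^*\bigl(e^{(1-t)a+tb}((1-t)K+tL)\bigr)\geq\mu^*(e^aK)^{1-t}\mu^*(e^bL)^t .
\end{equation}
Moreover:
\begin{enumerate}
\item[\rm(i)] $t\mapsto\mu^*(e^tK)$ is log-concave on $\R$;
\item[\rm(ii)] $\mu^*((1-t)K+tL)^{\frac1n}\geq
(1-t)\mu^*(K)^{\frac1n}+t\mu^*(L)^{\frac1n}$ for $t\in[0,1]$;
\item[\rm(iii)] if $u\in C^2(\R^n)$, $K$ is of class $C^2_+$ and
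$\int_K\nabla u\di\mu=0$, then \eqref{eq:strong} holds, and its right-hand side
is at least $1/n$.
\end{enumerate}
\end{theorem}\noindent
For even $\mu$ and origin-symmetric $K$ we have $\mu^*(K)=\mu(K)$, so the
theorem contains both the hypothesis and the conclusion of
\cite[Theorem~1.1]{AU}. The integral condition in (iii) says exactly that
$\mu(K)=\mu^*(K)$; if $\mu$ is finite, every body has such a translate. Lebesgue
measure shows that (i)--(iii) are sharp. For the Gaussian measure, a
non-symmetric (B)-theorem in terms of maximizing translates is due to Paouris
and Pathak \cite{PP}. Also in the Gaussian case, Han and Zhu proved
\eqref{eq:dim} for sets with a common barycenter; see the account in \cite{AKU}.

\medskip

We now return to origin-symmetric bodies and drop log-concavity. For the
measures in the next two theorems, \eqref{eq:log} implies \eqref{eq:B},
\eqref{eq:dim} and, when the density is positive and $C^2$, also
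\eqref{eq:strong}; see Corollary~\ref{cor:even}. Recall that the convex measures
of Borell \cite{Bor} have densities $W^{-\beta}$ with $W$ convex and
$\beta\geq n$. They may have polynomial tails. Since
$e^{-u}=(e^{u/\beta})^{-\beta}$, each of these classes contains all log-concave
measures.

\begin{theorem}\label{thm:2}
Let $W:\R^n\to(0,\infty]$ be even, convex, lower semicontinuous and finite near
the origin, and let $\beta\geq n+1$. Then $\di\mu=W^{-\beta}\di x$ satisfies
\eqref{eq:log} for all origin-symmetric $K,L\in\K^n$.
\end{theorem}

When the level sets of the density are homothetic, we obtain a complete
answer: it suffices to test \eqref{eq:B} on a single body.

\begin{theorem}\label{thm:3}
Let $\|\cdot\|$ be a norm on $\R^n$ with unit ball $C$. Let
$f:(0,\infty)\to[0,\infty)$ be nonincreasing, and assume that
$\di\mu=f(\|x\|)\di x$ is nonzero and locally finite. Then $\mu$ satisfies
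\eqref{eq:log} for all origin-symmetric $K,L\in\K^n$ if and only if
\begin{equation}\label{eq:ball}
t\mapsto\mu(e^tC)\quad\text{is log-concave on }\R.
\end{equation}
Given $\beta>0$, condition \eqref{eq:ball} holds for every $f=w^{-\beta}$, with
$w:[0,\infty)\to(0,\infty]$ convex, nondecreasing and finite near $0$, if and
only if $\beta\geq n$.
\end{theorem}\noindent
If $t\mapsto f(e^t)$ is log-concave, then \eqref{eq:ball} holds, and
\eqref{eq:log} also follows from \cite{OAI} by the level-set method of
\cite{Sar}. This special case covers the measures of \cite{CR}, and those for
which Armeniakos, Kolesnikov and Ulivelli \cite[Theorem~1.4]{AKU} obtained
\eqref{eq:dim} with a smaller exponent under a pinching assumption on the norm.
Reaching the necessary condition \eqref{eq:ball} takes a different argument,
which replaces the Pr\'ekopa--Leindler inequality by a differential inequality.

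By Theorem~\ref{thm:3}, the bound on $\beta$ in Theorem~\ref{thm:2} cannot be
lowered below $n$. We have not been able to decide the range $n\leq\beta<n+1$
when $W$ is not a function of a norm.

\medskip

In \cite{AU}, inequality \eqref{eq:strong} was deduced from hereditary
convexity, a notion due to Cordero-Erausquin and Eskenazis \cite{CE}. Write
$\La_\mu\psi=\Delta\psi-\langle\nabla u,\nabla\psi\rangle$. An even log-concave
$\mu$ is hereditarily convex if
\begin{equation}\label{eq:hered}
\int\|\nabla^2\psi\|_{\rm HS}^2
+\langle\nabla^2u\,\nabla\psi,\nabla\psi\rangle\di\eta
\geq\frac{\bigl(\int\La_\mu\psi\di\eta\bigr)^2}{\int\La_\mu(|x|^2/2)\di\eta}
\end{equation}
whenever $\mathrm{d}\eta/\mathrm{d}\mu$ is even and log-concave, and $\psi$ is
even with $\La_\mu\psi\in L_2(\eta)$. Whether all even log-concave measures have
this property is recorded as an open question in \cite{AU}, with reference to
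\cite[Question~16]{CE}. The answer is negative.

\begin{proposition}\label{prop:hered}
For $n\geq2$, the Gaussian measure with potential
\[
u(x)=\tfrac12\bigl((x_1+2x_2)^2+x_2^2+\dots+x_n^2\bigr)
\]
is not hereditarily convex.
\end{proposition}

In summary, hereditary convexity is strictly stronger than \eqref{eq:strong}.
The other implication of \cite{AU} can be reversed for positive $C^2$ densities
as in Theorem~\ref{thm:3}. For these, on origin-symmetric bodies,
\[
\text{\eqref{eq:log}}\iff\text{strong dim-BM}\iff\text{\eqref{eq:B}}
\iff\text{\eqref{eq:B} for the single body }C .
\]

\section{Preliminaries and proofs of the results}

We write $|K|$ for the volume of $K$ and refer to \cite{Sch} for background on
convex bodies. The body $[K,L]_t$ is monotone in $K$ and $L$ for $t\in[0,1]$,
and the arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:amgm}
[e^aK,e^bL]_t=e^{(1-t)a+tb}[K,L]_t\subset e^{(1-t)a+tb}((1-t)K+tL).
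\end{equation}
If $\mu$ has a positive $C^2$ density and $K$ is of class $C^2_+$, then
$\mu(K(\varphi,t))$ is twice differentiable in $t$, and
\begin{equation}\label{eq:first}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\mu(K(\varphi,t))
=\int_{\partial K}\varphi(\nu_K)\di\mu .
\end{equation}
The only non-classical result that we use is the following theorem from the
preprint \cite[Theorem~1.1]{LSX}. Its origin-symmetric case is the theorem of
\cite{OAI}, and only that case is needed for Theorems~\ref{thm:2}
and~\ref{thm:3}. In dimension one it is a trivial equality.

\begin{theorem}[\cite{OAI,LSX}]\label{thm:LSX}
If $P,Q\subset\R^d$ are convex bodies with centroid at the origin, then
$|[P,Q]_t|\geq|P|^{1-t}|Q|^t$ for every $t\in[0,1]$.
\end{theorem}

We first show that an inequality of the form \eqref{eq:joint} yields all the
properties under discussion. The choice of weights used for $1/n$-concavity
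comes from \cite{LMNZ}.

\begin{lemma}\label{lem:joint}
Let $\mu$ be a measure on $\R^n$, and let $\Lambda:\K^n\to(0,\infty)$ be
translation invariant. Assume that $\Lambda\geq\mu$, that
$\Lambda(cK)\leq c^n\Lambda(K)$ for $c\geq1$, and that \eqref{eq:joint} holds
with $\Lambda$ in place of $\mu^*$. Then $\Lambda$ satisfies \eqref{eq:B} and
\eqref{eq:dim} on $\K^n$. If, in addition, $\mu$ has a positive $C^2$ density,
$K$ is of class $C^2_+$ and $\Lambda(K)=\mu(K)$, then \eqref{eq:strong} holds,
and its right-hand side is at least $1/n$.
\end{lemma}

\begin{proof}
Taking $L=K$ in \eqref{eq:joint} gives \eqref{eq:B}. Next, put
$x=\Lambda(K)^{1/n}$, $y=\Lambda(L)^{1/n}$, $z=(1-t)x+ty$ and $\tau=ty/z$. Then
\[
M:=(1-t)K+tL=(1-\tau)\tfrac zxK+\tau\tfrac zyL .
\]
The number $c=(x/z)^{1-\tau}(y/z)^\tau$ satisfies
$1/c\leq(1-\tau)z/x+\tau z/y=1$. Apply \eqref{eq:joint} to $\frac zxK$ and
$\frac zyL$, with $e^a=x/z$, $e^b=y/z$ and weight $\tau$. This gives
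\[
c^n\Lambda(M)\geq\Lambda(cM)\geq(x^{1-\tau}y^\tau)^n=c^nz^n,
\]
which is \eqref{eq:dim}.

For the last assertion, set $k=\mu(K)^{-1}\int_{\partial K}h_K(\nu_K)\di\mu$.
Since $\mu(K+v)\leq\Lambda(K)=\mu(K)$, formula \eqref{eq:first} gives
$\int_{\partial K}\nu_K\di\mu=0$. Hence $k$ is unchanged when a linear function
is subtracted from $h_K$, and so $k>0$. Differentiating
$\mu(cK)\leq c^n\mu(K)$ at $c=1^+$ gives $k\leq n$.

Given $\varphi\in C^2(\sph^{n-1})$, write $\varphi=\lambda h_K+\varphi_0$ with
$\int_{\partial K}\varphi_0(\nu_K)\di\mu=0$. By \eqref{eq:joint}, the function
$(s,t)\mapsto\log\Lambda(e^sK(\varphi_0,t))$ is concave near $(0,0)$, so it has
an affine majorant touching it there. This majorant also touches
$\log\mu(e^sK(\varphi_0,t))$ from above. By \eqref{eq:first}, it must therefore
equal $\log\mu(K)+ks$. Since
$K(\varphi,t)=(1+\lambda t)K(\varphi_0,t/(1+\lambda t))$, we obtain
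\[
\mu(K(\varphi,t))^{1/k}\leq\mu(K)^{1/k}(1+\lambda t)
\]
for small $|t|$, with equality at $t=0$. Thus the second derivative of the
left-hand side at $0$ is nonpositive, that is, $p(\mu,K)\geq1/k$.
\end{proof}

\begin{corollary}\label{cor:even}
Let $\mu$ be a nonzero locally finite measure whose density is even and has
convex superlevel sets. On the class of origin-symmetric convex bodies,
\eqref{eq:log} implies \eqref{eq:B} and \eqref{eq:dim}. If the density is
positive and $C^2$, then \eqref{eq:log} implies \eqref{eq:strong} for all such
bodies of class $C^2_+$, which in turn implies \eqref{eq:B}.
\end{corollary}

\begin{proof}
Put $\Lambda(K)=\mu(\frac12(K-K))$. If $D$ is a superlevel set of the density,
the Brunn--Minkowski inequality for $K\cap D$ and $-(K\cap D)$ gives
$|K\cap D|\leq|\frac12(K-K)\cap D|$. Integrating over the levels, we get
$\Lambda\geq\mu$. The density is nonincreasing along rays, so
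$\Lambda(cK)\leq c^n\Lambda(K)$ for $c\geq1$. Finally, \eqref{eq:log} and
\eqref{eq:amgm} give \eqref{eq:joint} for $\Lambda$. Thus
Lemma~\ref{lem:joint} applies.

For the last implication, take $\varphi=h_K$. With $k$ as above,
\[
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\mu((1+t)K)^{1/k}
=\frac{\mu(K)^{1/k}}{k}\,
\frac{\mathrm d^2}{\mathrm ds^2}\Big|_{s=0}\log\mu(e^sK).
\]
So \eqref{eq:strong} for all dilates of $K$ gives \eqref{eq:B} for $K$. General
bodies follow by approximation.
\end{proof}

We also need a weighted form of Theorem~\ref{thm:LSX}. The level-set method of
\cite{Sar} does not provide it, because the intersections of $K$ with different
level sets have different centroids. We use instead the standard representation
of a log-concave function as a limit of marginals of convex sets (see, e.g.,
\cite{AKM}), which centers all levels at once.

\begin{proposition}\label{prop:bary}
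Let $\mu$ be as in Theorem~\ref{thm:1}, and let $K,L\in\K^n$ have positive
measure. Put $x_K=\mu(K)^{-1}\int_Kx\di\mu$, and define $x_L$ likewise. Then,
for $t\in[0,1]$,
\begin{equation}\label{eq:bary}
\mu\bigl((1-t)x_K+tx_L+[K-x_K,L-x_L]_t\bigr)\geq\mu(K)^{1-t}\mu(L)^t .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $u\geq0$. The densities $(1-u/j)_+^j$ are at most $e^{-u}$ and
converge to it as $j\to\infty$. Let $\mu_j$ be the corresponding measures. Take
$j$ so large that $\mu_j(K),\mu_j(L)>0$, let $x_K^j,x_L^j$ be the barycenters
with respect to $\mu_j$, and set $z_j=(1-t)x_K^j+tx_L^j$. The set
\[
\Omega=\{(x,y)\in\R^n\times\R^j:|y|+u(x)/j\leq1\}
\]
is closed and convex, and $|\Omega\cap(E\times\R^j)|=\kappa_j\mu_j(E)$ for Borel
$E$, where $\kappa_j$ is the volume of the unit ball of $\R^j$. The convex
bodies
\[
P=\bigl(\Omega\cap(K\times\R^j)\bigr)-(x_K^j,0),\qquad
Q=\bigl(\Omega\cap(L\times\R^j)\bigr)-(x_L^j,0)
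\]
have their centroids at the origin. By \eqref{eq:amgm} and the convexity of
$\Omega$, we have $[P,Q]_t\subset\Omega-(z_j,0)$. Keeping only the constraints
with normals $(\theta,0)$ gives
$[P,Q]_t\subset[K-x_K^j,L-x_L^j]_t\times\R^j$. Consequently, by
Theorem~\ref{thm:LSX} in $\R^{n+j}$,
\[
\mu\bigl(z_j+[K-x_K^j,L-x_L^j]_t\bigr)\geq\kappa_j^{-1}|[P,Q]_t|
\geq\mu_j(K)^{1-t}\mu_j(L)^t .
\]
The points $x_K^j,x_L^j$ converge to $x_K,x_L$, which are interior to $K$ and
$L$. Hence, for each $\delta>0$, the set on the left is eventually contained in
$(1-t)x_K+tx_L+(1+\delta)[K-x_K,L-x_L]_t$. Let $j\to\infty$ and then
$\delta\to0$.
\end{proof}

We turn to the proofs of the results stated in the introduction.

\paragraph{Proof of Theorem \ref{thm:1}.}
Apply \eqref{eq:bary} to arbitrary translates of $e^aK$ and $e^bL$ of positive
measure. After subtraction of their barycenters, they take the form $e^a(K-x)$
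and $e^b(L-y)$ for some $x,y\in\R^n$. By \eqref{eq:amgm}, the set on the left of
\eqref{eq:bary} is then contained in a translate of
$e^{(1-t)a+tb}((1-t)K+tL)$. Taking the supremum over both translates proves
\eqref{eq:joint}.

Let $c\geq1$, let $E$ be a translate of $cK$ of positive measure, and let $x_0$
minimize $u$ on $E$. By convexity, $u(x_0+(x-x_0)/c)\leq u(x)$ for $x\in E$.
Hence $x_0+(E-x_0)/c$, which is a translate of $K$, has measure at least
$c^{-n}\mu(E)$. This shows that $\mu^*(cK)\leq c^n\mu^*(K)$.

Lemma~\ref{lem:joint} with $\Lambda=\mu^*$ now gives (i) and (ii). In the
setting of (iii), the function $v\mapsto\mu(K+v)$ is positive, and it is
log-concave by Pr\'ekopa's theorem. Its gradient at the origin is
$-\int_K\nabla u\di\mu=0$. Therefore $\mu(K)=\mu^*(K)$, and the lemma gives
(iii). \qed

\paragraph{Proof of Theorem \ref{thm:2}.}
The function $(y,s)\mapsto sW(y/s)$ is convex on $\R^n\times(0,\infty)$. Hence
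the closed origin-symmetric convex sets $\Omega_s=\{y:sW(y/s)\leq1\}$ satisfy
\[
(1-t)\Omega_{s_0}+t\Omega_{s_1}\subset\Omega_{(1-t)s_0+ts_1}.
\]
They contain the origin in their interiors for $s\in I=(0,1/W(0))$. Writing
$W(x)^{-\beta}=\beta\int_0^{1/W(x)}s^{\beta-1}\di s$ and substituting $y=sx$, we
find
\begin{equation}\label{eq:slices}
\mu(K)=\beta\int_Is^{\beta-n-1}\,|sK\cap\Omega_s|\di s .
\end{equation}
Fix $s_0,s_1\in I$. Put $s=(1-t)s_0+ts_1$, $P=s_0K\cap\Omega_{s_0}$ and
$Q=s_1L\cap\Omega_{s_1}$. By \eqref{eq:amgm},
\[
[P,Q]_t\subset(1-t)P+tQ\subset\Omega_s,\qquad
[P,Q]_t\subset s_0^{1-t}s_1^t[K,L]_t\subset s[K,L]_t .
\]
Since $\beta-n-1\geq0$ and $s\geq s_0^{1-t}s_1^t$, Theorem~\ref{thm:LSX} yields
\[
s^{\beta-n-1}\bigl|s[K,L]_t\cap\Omega_s\bigr|
\geq\bigl(s_0^{\beta-n-1}|P|\bigr)^{1-t}\bigl(s_1^{\beta-n-1}|Q|\bigr)^t .
\]
The Pr\'ekopa--Leindler inequality on $I$, together with \eqref{eq:slices},
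gives \eqref{eq:log}. \qed

\paragraph{Proof of Theorem \ref{thm:3}.}
Condition \eqref{eq:ball} is \eqref{eq:log} for two dilates of $C$, so it is
necessary. We prove sufficiency in Steps 1--3 and the last assertion in Step~4.
Put
\[
g(r)=f(e^r),\qquad
\Psi(r)=\frac{\mu(e^rC)}{|C|}=n\int_{-\infty}^re^{ns}g(s)\di s .
\]

\emph{Step 1: smoothing the measure.}
If $g$ is constant, Theorem~\ref{thm:LSX} applies. Otherwise, let $Z$ be a
standard normal variable and set
$\mu_\varepsilon(E)=\mathbb E\,\mu(e^{\varepsilon Z}E)$. This measure has the
same form as $\mu$, with profile
$g_\varepsilon(r)=\mathbb E[e^{n\varepsilon Z}g(r+\varepsilon Z)]$. Since
$e^{nr}g(r)\leq\Psi(r)\leq\Psi(0)\max(1,e^{nr})$, the function $g$ grows at most
exponentially. Thus $g_\varepsilon$ is smooth and positive, with
$g_\varepsilon'<0$. By Pr\'ekopa's theorem, $\mu_\varepsilon$ still satisfies
\eqref{eq:ball}. By dominated convergence, $\mu_\varepsilon(K)\to\mu(K)$ for
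each origin-symmetric $K\in\K^n$.

We may therefore assume that $g$ is smooth, $g>0$ and $g'<0$. Define
\[
q=\frac{\Psi'}{\Psi},\qquad\sigma=q(n-q).
\]
As $\Psi(r)>e^{nr}g(r)$, we have $0<q<n$, and \eqref{eq:ball} says that
$q'\leq0$. It follows that $e^{-nr}\Psi(r)$, and hence $g(r)$, tends to $0$ as
$r\to\infty$. Differentiating $ng=e^{-nr}q\Psi$ gives
$-ng'=e^{-nr}\Psi(\sigma-q')$. So, for every Borel set $E$,
\begin{equation}\label{eq:layer}
n\mu(E)=-n\int_\R|E\cap e^rC|\,g'(r)\di r
=\int_\R|e^{-r}E\cap C|\,\Psi(\sigma-q')\di r .
\end{equation}

\emph{Step 2: reduction to one variable.}
Fix origin-symmetric $K,L\in\K^n$, and put
\[
P_{t,r}=e^{-r}[K,L]_t\cap C,\qquad\Phi(t,r)=\log|P_{t,r}|,\qquad(t,r)\in\R^2 .
\]
The support function of $P_{t,r}$ is bounded by both
$e^{-r}h_K^{1-t}h_L^t$ and $h_C$. Hence
$[P_{t_0,r_0},P_{t_1,r_1}]_\lambda\subset P_{t,r}$ whenever
$(t,r)=(1-\lambda)(t_0,r_0)+\lambda(t_1,r_1)$ with $\lambda\in[0,1]$. By
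Theorem~\ref{thm:LSX}, $\Phi$ is concave.

For fixed $t$, the function $\Phi$ is nonincreasing in $r$, the function
$\Phi+nr=\log|[K,L]_t\cap e^rC|$ is nondecreasing in $r$, and both are bounded
above. Moreover, $[K,L]_t\subset e^{\ell|t-t'|}[K,L]_{t'}$ with
$\ell=\max|\log(h_L/h_K)|$, so $\Phi$ is Lipschitz. Mollification approximates
$\Phi$ uniformly and preserves all these properties. By \eqref{eq:layer}, it
thus suffices to prove that
\[
F(t)=\int_\R e^{\Phi(t,r)}\Psi(\sigma-q')\di r
\]
is log-concave when $\Phi$ is, in addition, smooth with bounded first and second
derivatives.

Fix $t$. From now on, primes denote derivatives in $r$. Set
\[
k=-\Phi_r,\qquad T=e^\Phi\Psi,\qquad D=T(\sigma-q').
\]
Then $0\leq k\leq n$, $k'\geq0$, $T'=(q-k)T$ and $D\geq T\sigma>0$. For every
$c\in\R$, differentiation under the integral sign gives
\begin{equation}\label{eq:second}
F\,\frac{\mathrm d^2}{\mathrm dt^2}\log F
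\leq\int_\R\bigl((\Phi_t-c)^2+\Phi_{tt}\bigr)D\di r ,
\end{equation}
because the right-hand side is smallest, and equal to the left-hand side, when
$c$ is the mean of $\Phi_t$ with respect to $D\di r/F$.

The positive function $T$ tends to $0$ at both ends. At $-\infty$ this holds
because $\Psi\to0$, and at $+\infty$ because $T=e^{\Phi+nr}\cdot e^{-nr}\Psi$.
Hence the nonincreasing function $q-k$ vanishes exactly on a non-empty compact
interval $[r_-,r_+]$. On this interval $k=q$ is both nondecreasing and
nonincreasing, hence constant. Concavity of $\Phi$ gives
\begin{equation}\label{eq:det}
\Phi_{tr}^2\leq|\Phi_{tt}|\,k',
\end{equation}
so $\Phi_t$ is constant on $[r_-,r_+]$ as well. Let $c$ be this constant, and
put $A=\Phi_t-c$. The integrand in \eqref{eq:second} is then nonpositive on
$[r_-,r_+]$.

\emph{Step 3: a differential inequality.}
Outside $[r_-,r_+]$, define
\[
N=\frac{T\sigma}{q-k}.
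\]
Thus $N>0$ for $r<r_-$ and $N<0$ for $r>r_+$. Using $T'=(q-k)T$,
$\sigma'=(n-2q)q'$ and the identity
\[
(q-k)^2+(n-2q)(q-k)-q(n-q)=-k(n-k),
\]
we compute
\[
N'=D+\frac{T\bigl(\sigma k'-k(n-k)q'\bigr)}{(q-k)^2}
\geq D+\frac{N^2k'}{T\sigma}\geq D+\frac{N^2k'}{D}.
\]
The Hessian of $\Phi$ is nonpositive on the vector $(1,-NA/D)$, which means that
\[
D\,\Phi_{tt}\leq2NAA'+\frac{N^2k'}{D}A^2 .
\]
Combining the last two displays, we obtain
\begin{equation}\label{eq:key}
(A^2+\Phi_{tt})D\leq(NA^2)' .
\end{equation}
For $r<r_-$, the Cauchy--Schwarz inequality, \eqref{eq:det} and
$k(r_-)=q(r_-)\leq q(r)$ give
\[
A(r)^2\leq\int_r^{r_-}|\Phi_{tt}|\int_r^{r_-}k'
\leq\|\Phi_{tt}\|_\infty(r_--r)\bigl(q(r)-k(r)\bigr).
\]
Hence $NA^2\to0$ as $r\uparrow r_-$. In the same way, $NA^2\to0$ as
$r\downarrow r_+$. Integrating \eqref{eq:key} over $(-R,r_-)$ and $(r_+,R)$, we
find, for all large $R$,
\[
\int_{-R}^R(A^2+\Phi_{tt})D\di r\leq N(R)A(R)^2-N(-R)A(-R)^2\leq0 .
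\]
By \eqref{eq:second}, $F$ is log-concave. This proves \eqref{eq:log}.

\emph{Step 4: the profiles $w^{-\beta}$.}
Let $\beta\geq n$. Off at most one point, $w$ is a pointwise limit of finite,
smooth, convex, nondecreasing functions bounded below by $w(0)$. By dominated
convergence, we may assume that $w$ is itself of this kind. Put
$\omega(r)=e^rw'(e^r)/w(e^r)\geq0$, so that
\[
\Psi''=(n-\beta\omega)\Psi',\qquad\omega'\geq\omega(1-\omega).
\]
We must show that $\Psi\Psi''\leq(\Psi')^2$ at each $r$. This is clear if
$\omega(r)\geq1$. If $\omega(r)<1$, then $\omega<1$ on $(-\infty,r]$, because
$w(s)-sw'(s)$ is nonincreasing. So $\omega$ is nondecreasing there, and
\[
\Psi'(r)=\int_{-\infty}^r(n-\beta\omega)\Psi'\di s
\geq(n-\beta\omega(r))\Psi(r).
\]
Multiplying by $\Psi'(r)$ gives the claim.

Finally, let $0<\beta<n$ and $w(s)=1+M(s-1)_+$ with $M>0$. For each $M$, the
function $q=\Psi'/\Psi$ tends to $n-\beta>0$ as $r\to\infty$. On the other hand,
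$q(1)\leq ne^nw(e)^{-\beta}$, which tends to $0$ as $M\to\infty$. For large $M$,
therefore, $q$ is not nonincreasing, and \eqref{eq:ball} fails. \qed

\paragraph{Proof of Proposition \ref{prop:hered}.}
Take $\psi(x)=\frac12(|x|^2-x_1x_2)$, and let $\eta_R$ be the normalized
restriction of $\mu$ to the box $[-R,R]\times[-1/R,1/R]^{n-1}$. Since
$u(se_1)=s^2/2$, the moments of $\eta_R$ converge, as $R\to\infty$, to those of
$Ze_1$ with $Z$ standard normal. All integrands in \eqref{eq:hered} are
polynomials. At $x=se_1$ we have $\nabla\psi=s(e_1-\frac12e_2)$ and
$\nabla u=s(e_1+2e_2)$, so that
\[
\|\nabla^2\psi\|_{\rm HS}^2=n+\tfrac12,\quad
\langle\nabla^2u\,\nabla\psi,\nabla\psi\rangle=\tfrac{s^2}4,\quad
\La_\mu\psi=n,\quad\La_\mu(|x|^2/2)=n-s^2 .
\]
In the limit, \eqref{eq:hered} would give $n+\frac34\geq\frac{n^2}{n-1}>n+1$,
which is false. \qed

\end{document}
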